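# Pure Nash equilibria in graphical games of small width, by one recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalakis proved that the pure Nash equilibria of a graphical game can be detected and succinctly described in polynomial time if the game has bounded treewidth or bounded hypertree width. He proved the same for logarithmic treewidth when degrees and strategy sets are bounded. We give one short proof of all these results. The algorithm is a three-step recursion that receives neither a decomposition nor a bound on the width. The only outside result used is that a minimum vertex cut can be found in polynomial time.

## 1. Introduction

### The theorem

A *graphical game* consists of a graph $G$ on $n$ players, a finite nonempty strategy set $S_p$ for each player $p$, and a payoff table for each $p$. This table is indexed by the joint strategies of the closed neighbourhood $N[p]$. An *equilibrium* is a pure strategy profile in which every player plays a best response.

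Let $L$ be the input length. The tables are listed in full, so $n\le L$, and each $N[p]$ has at most $L$ joint strategies. Logarithms are to base 2.

A *tree decomposition* of a graph assigns a set of vertices $B_t$, called a *bag*, to each node $t$ of a tree. Every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The *treewidth* is the least possible size of a largest bag, minus one.

The *primal graph* $G^2$ joins two players if they lie in a common $N[p]$. If the game has *hypertree width* at most $c$, then by definition $G^2$ has a tree decomposition in which each bag is covered by at most $c$ sets $N[p]$. We need no other part of that definition.

A *succinct description* of the equilibria is a string of length $\mathrm{poly}(L)$ from which they can all be listed in time polynomial in the lengths of the string and the list.

**Theorem 1** ([1, Theorems 4.4 and 4.6–4.9]). *Fix constants $c,d,\alpha$. Consider the games that satisfy at least one of the following.*

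- **(a)** *$G$ has treewidth at most $c$.*
- **(b)** *The game has hypertree width at most $c$. (Acyclic hypergraphs are the case $c=1$.)*
- **(c)** *$G$ has treewidth at most $c\log n$, and $|N[p]|\le d$ and $|S_p|\le\alpha$ for all $p$.*
- **(d)** *$G^2$ has treewidth at most $c\log n$, and $|S_p|\le\alpha$ for all $p$.*

*Given only such a game, one can decide whether it has an equilibrium, and compute a succinct description of all its equilibria, in deterministic polynomial time.*

Our proof also counts the equilibria and lists them with polynomial delay.

### Earlier proofs

Gottlob, Greco and Scarcello [3] proved tractability in cases (a) and (b) through constraint satisfaction. Cases (c) and (d) are due to Daskalakis [1]; see also Daskalakis and Papadimitriou [2]. The proof in [1] runs the junction tree algorithm on a Markov random field. It obtains the junction tree from one of four cited algorithms, depending on the class. These include the hypertree decomposition algorithm of [4] and the treewidth approximation of Becker and Geiger [5].

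The simplest earlier route to (c) and (d) that I know has three stages.

1. Translate the game into constraints.
2. Compute a tree decomposition of width $O(k)$ in time $2^{O(k)}\mathrm{poly}(n)$, where $k$ is the treewidth.
3. Run dynamic programming on that decomposition.

Most of the difficulty is in stage 2, which is normally cited. It goes back to Robertson and Seymour [6, 7], with textbook accounts in [8, §10.5] and [9, Chapter 7]. Korhonen [10] gives a different algorithm for it, based on local improvement.

Other work does not remove this stage. Local consistency decides the bounded-width cases without a decomposition [11], but it takes time $n^{\Theta(k)}$, which is too slow for (c) and (d). Thomas and van Leeuwen [12] claimed a direct algorithm with a better running time, which Lampis and Lu [13] showed to be flawed. Lampis and Lu obtain time $\alpha^{\lfloor 2\Delta/3+1\rfloor w}\mathrm{poly}(L)$ for maximum degree $\Delta$, given a decomposition of width $w$.

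### What is new

The contribution is a shorter complete proof. I claim no new tractable class and no better running time. There are three simplifications.

- **Stages 2 and 3 become one recursion with one size invariant.** Its calls implicitly form a tree decomposition, but we never have to prove or use this. Junction trees, nice decompositions and message passing are not needed.
- **Every call follows the same rule:** take the cheapest split of the boundary, and remove its cut and one more vertex. There is no width parameter, no failure branch and no special case for small boundaries, and termination is immediate. A one-paragraph lemma replaces the usual balanced-separator lemma and the lemma that regroups components into sides.
- **The same algorithm covers all four cases.** In particular, no hypertree decomposition is computed.

The underlying ideas are classical. Guessing a partition of a boundary and cutting it by a flow is due to Robertson and Seymour [7]. Our cost of a split is a two-sided form of the criterion in [10], and choosing a lowest heavy node in Lemma 2 follows [8]. Formula (1) is conditioning with stored tables, as in Darwiche [14]. Marx [15] measured bags by their number of assignments when constraints are given as full tables.

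## 2. The recursion

A vertex set $Z$ *separates* $P$ from $Q$ if it meets every path from $P$ to $Q$. It may contain vertices of $P$ and $Q$. We use one standard fact.

**Minimum cuts** [16]. *Given a graph and vertex sets $P,Q$, a smallest set separating $P$ from $Q$ can be found in polynomial time.*

A *split* of a vertex set $W$ is a triple $(P,Q,Z)$ such that $W$ is the disjoint union of $P$ and $Q$, and $Z$ separates $P$ from $Q$. Any of these sets may be empty. The *cost* of the split is
$$\max(|P|,|Q|)+|Z|.$$

**Lemma 2.** *If a graph has a tree decomposition with bags of size at most $k$, then every set $W$ of at most $3k+1$ vertices has a split of cost at most $3k$.*

*Proof.* If $|W|\le k$, take $(W,\varnothing,\varnothing)$. Otherwise root the tree, let $U_t$ be the union of the bags at and below $t$, and choose a lowest node $t$ with $|W\cap U_t|>k$. Start with $U=B_t$ and add the sets $U_{t'}$ for the children $t'$ of $t$, one at a time, until $|W\cap U|>k$. The bag $B_t$ and each added set contain at most $k$ vertices of $W$, so $k<|W\cap U|\le 2k$. Hence also $|W\setminus U|\le 2k$. A vertex of $U\setminus B_t$ occurs only in bags at or below one of the added children, so all its neighbours lie in $U$. Thus every path leaving $U$ meets $B_t$, and $(W\cap U,\ W\setminus U,\ B_t)$ is a split of cost at most $3k$. ∎

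Now consider a system of constraints on a set $X$ of Boolean variables. Each constraint is a truth table on a subset of $X$, called its *scope*. Let $H$ be the graph on $X$ that joins two variables when they share a scope.

**Proposition 3.** *If $H$ has a tree decomposition with bags of size at most $k$, where $k\ge1$, then the solutions can be counted in time $32^k$ times a polynomial in the input length. The algorithm is given neither $k$ nor the decomposition.*

*Proof.* Constraints with empty scope are constants and can be evaluated first. So assume that $X$ and all scopes are nonempty.

For $C\subseteq X$, let $\partial C$ be the set of vertices outside $C$ that have a neighbour in $C$. A scope that meets $C$ lies in $C\cup\partial C$. For an assignment $x$ to $\partial C$, let $F_C(x)$ be the number of assignments to $C$ that, together with $x$, satisfy every constraint whose scope meets $C$. Since $\partial X=\varnothing$, the table $F_X$ has one entry, which is the answer. We compute it by calling the following procedure on $X$.

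> **Table**$(C)$, for nonempty $C\subseteq X$:
>
> 1. Find a cheapest split $(P,Q,Z)$ of $\partial C$ in $H$, using one minimum cut computation for each $P\subseteq\partial C$.
> 2. Pick any $v\in C$ and put $R=(Z\cap C)\cup\{v\}$. Let $D_1,\dots,D_m$ be the components of $H[C\setminus R]$. Call **Table** once on each of them.
> 3. Return the table
> $$F_C(x)=\sum_{y}\ \prod_{i=1}^m F_{D_i}\big((x,y)|_{\partial D_i}\big).\tag{1}$$
> Here $y$ ranges over the assignments to $R$ for which $(x,y)$ satisfies every constraint whose scope meets $R$ but no $D_i$. An empty product is 1.

*Correctness.* We have $\partial D_i\subseteq\partial C\cup R$. A scope is a clique of $H$, so a scope that meets $C$ either meets exactly one $D_i$ or lies in $\partial C\cup R$. Once $x$ and $y$ are fixed, the sets $D_i$ can therefore be assigned independently. This gives (1).

*Invariant: every call has $|\partial C|\le 3k+1$.* This holds for $X$. Suppose it holds for $C$. By Lemma 2, the split chosen in step 1 has cost at most $3k$. Each $D_i$ is connected and avoids $Z$, so it cannot have neighbours in both $P\setminus Z$ and $Q\setminus Z$. Therefore
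$$\partial D_i\subseteq P\cup Z\cup\{v\}\quad\text{or}\quad\partial D_i\subseteq Q\cup Z\cup\{v\},$$
and $|\partial D_i|\le 3k+1$.

*Time.* The sets $R$ of different calls are nonempty and disjoint, so there are at most $|X|$ calls. Each call computes at most $2^{3k+1}$ minimum cuts. It also examines at most $2^{5k+1}$ pairs $(x,y)$, because
$$|\partial C|+|R|\le\min(|P|,|Q|)+\big(\max(|P|,|Q|)+|Z|\big)+1\le 2k+3k+1.$$
All numbers computed are at most $2^{|X|}$, so the arithmetic takes polynomial time. ∎

## 3. Proof of Theorem 1

**Small bags exist.** We first show that $G^2$ has a tree decomposition in which each bag has at most $M=\mathrm{poly}(L)$ joint strategies. This decomposition is used only in the analysis.

If $(B_t)$ is a tree decomposition of $G$, then the sets $N[B_t]=\bigcup_{p\in B_t}N[p]$ form a tree decomposition of $G^2$. Indeed, each $N[p]$ lies in one of them. Also, $q\in N[B_t]$ exactly when $B_t$ meets $N[q]$. These nodes $t$ form a subtree, because the subtree of each neighbour of $q$ meets the subtree of $q$.

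Use this decomposition in cases (a) and (c). In cases (b) and (d), use the one supplied by the hypothesis. The resulting bounds are all polynomial in $L$:

| Case | Each bag is covered by at most | $M$ |
|---|---|---|
| (a) | $c+1$ neighbourhoods | $L^{c+1}$ |
| (b) | $c$ neighbourhoods | $L^{c}$ |
| (c) | $d(c\log n+1)$ players | $\alpha^{d(c\log n+1)}$ |
| (d) | $c\log n+1$ players | $\alpha^{c\log n+1}$ |

**Counting and deciding.** Give the strategies of each player $p$ distinct binary codes of length $\lceil\log|S_p|\rceil\le 2\log|S_p|$. For each $p$, impose one constraint on the bits of the players in $N[p]$: they encode valid strategies, and $p$'s strategy is a best response. Its truth table has at most $L^2$ rows. The solutions of this system correspond one-to-one to the equilibria.

In the decomposition above, replace every player by that player's bits. This gives a tree decomposition of the system's graph $H$ with at most $2\log M$ variables per bag. Proposition 3 therefore counts the equilibria in time $M^{10}\,\mathrm{poly}(L)$, which is polynomial. In particular, it decides whether one exists.

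**Listing.** Fixing the strategies of some players adds only one-variable constraints, which do not change $H$. So we can count the equilibria that extend any partial profile. Search depth-first, fixing the players in order and entering only branches with a positive count. Every branch entered leads to an equilibrium, so this lists all equilibria with polynomial delay.

**The succinct description.** For each player $p$ and each joint strategy $a$ of $N[p]$, compute the number $\mu_p(a)$ of equilibria that extend $a$. This takes at most $L$ counts. Output $G$, the strategy sets and the tables $\mu_p$. This output has polynomial length.

A profile $\sigma$ is an equilibrium if and only if
$$\mu_p(\sigma|_{N[p]})>0\quad\text{for every }p.\tag{2}$$
Necessity is clear. Conversely, under (2) the profile $\sigma$ agrees on each $N[p]$ with some equilibrium, so each $p$ plays a best response.

Replacing the best-response tests by the tests in (2) leaves the scopes, and hence $H$, unchanged. The listing procedure therefore recovers all equilibria from the output alone, with polynomial delay. So the output is a succinct description. ∎

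**Remark.** This is the same description as in [1]. For $0\le\epsilon<1$, the Markov random field of [1] gives a profile the weight $\epsilon^{j}$, where $j$ is the number of players not playing a best response and $0^0=1$. So the weight is 1 exactly at the equilibria and is smaller elsewhere. At $\epsilon=0$, its unnormalized marginal on $N[p]$ is the table $\mu_p$.
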